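\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ab}{\mathbf{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\capa}{cap}

\title[Optimality of the disk in a magnetic field]{Local optimality of the disk for the magnetic Neumann Laplacian at every field strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, for every constant magnetic field, the disk is a strict local maximizer of the lowest magnetic Neumann eigenvalue among simply connected domains of given area. No boundary regularity is assumed. This settles the local form of a conjecture of Fournais--Helffer (2019), which was known only for fields at which the disk has a radial ground state. For exterior domains and small flux, we answer a question of Kachmar--Lotoreichik--Sundqvist (2025): the disk is the unique optimal obstacle of given area, and it is not optimal at given perimeter.
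\end{abstract}
\maketitle

\section{Introduction}

The lowest eigenvalue of the magnetic Neumann Laplacian governs the onset of superconductivity \cite{FH-b}. Fournais and Helffer \cite{FH} asked whether, among simply connected domains of given area, it is largest for the disk, whatever the field. For a fixed smooth domain, this follows from asymptotic formulas when the field is weak or strong enough, with thresholds that depend on the domain. After a partial result in \cite{KL}, Colbois, L\'ena, Provenzano and Savo \cite{CLPS} proved the inequality for all fields at which the disk has a radial ground state.

Beyond that range the angular momentum of the ground state jumps infinitely often as the flux grows. This spectral picture is now well understood \cite{HL,LS}, but to our knowledge it was not known whether the disk remains even a local maximizer. For exterior domains, optimality of the disk was obtained in \cite{KLS} under moment constraints, locally or asymptotically. The area and perimeter constraints were left open there, even locally.

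In this paper we settle the local interior problem for all fields (Theorem~\ref{thm:main}) and the global exterior problem for small flux (Theorem~\ref{thm:ext}). We do not prove the global interior conjecture.

Our proofs have two points of contact with the work of Helffer, Kachmar and Nicoleau \cite{HKN}. First, they compute the flux-dependent term of their strong field expansion by differentiating the ground state equation, which gives a resolvent in closed form. Our computation at finite field is similar, with a magnetic translation as the derivative, and we read the result on the boundary through the Robin--Steklov correspondence. Second, their weak field quasi-modes, which originate in \cite{KLS}, are lowest Landau level functions times a corrector. We transplant these to a general obstacle.

\begin{table}[h]
\centering
\begin{tabular}{llll}
&\textbf{Field}&\textbf{Constraint}&\textbf{The disk is}\\
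\hline
\textbf{Interior}&arbitrary&area&a strict local maximizer\\
\textbf{Exterior}&small flux&area&the unique maximizer\\
&small flux&perimeter&not a maximizer\\
\hline
\end{tabular}
\end{table}

\subsection*{Problem formulation}
We identify $\mathbb R^2$ with $\C$ and denote the unit disk by $\D$. For $b>0$ and a domain $\Omega$, set
\[
\Ab=\tfrac12(-x_2,x_1),\qquad \Pi=-\ii\nabla-b\Ab,\qquad
\lambda(b,\Omega)=\inf\frac{\|\Pi u\|_\Omega^2}{\|u\|_\Omega^2},
\]
where the infimum is over $u\neq0$ with $u,\Pi u\in L^2(\Omega)$. After scaling, the conjecture of \cite{FH} reads
\begin{equation}\label{eq:FH}
\lambda(b,\Omega)\leq\lambda(b,\D)
\end{equation}
for bounded simply connected $\Omega$ of area $\pi$. We measure the distance from such a domain to the disks by
\[
\delta(\Omega)=1-\max\bigl\{|\Phi'(0)|^2\colon \Phi \text{ maps $\D$ conformally onto }\Omega\bigr\}.
\]
This number is non-negative and vanishes only for disks.

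\subsection*{Arbitrary magnetic field}

\begin{theorem}[Local optimality of the disk]\label{thm:main}
For every $b>0$ there are $\delta_0,c_0>0$ such that
\[
\lambda(b,\Omega)\leq\lambda(b,\D)-c_0\,\delta(\Omega)
\]
for every bounded simply connected domain $\Omega$ of area $\pi$ with $\delta(\Omega)\leq\delta_0$. The constants can be chosen locally uniformly in $b\in(0,+\infty)$.
\end{theorem}

\begin{corollary}\label{cor}
For every $B>0$ there is $r_B<1$ with the following property. If a smooth bounded simply connected domain of area $\pi$ contains a disk of radius $r_B$, then \eqref{eq:FH} holds for all $b\in(0,B]$.
\end{corollary}

\begin{remark}~
\begin{enumerate}[i)]
\item The theorem allows rough boundaries and long thin tentacles.
\item The result of \cite{CLPS} covers $b$ up to the first crossing in the disk, numerically about $3.85$ \cite{HL}. Theorem~\ref{thm:main} covers every branch, including the crossings, where the eigenvalue is double.
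\item For the non-magnetic Robin Laplacian, local maximality of the ball was proved in \cite{FNT}.
\end{enumerate}
\end{remark}

\subsection*{Weak magnetic field}
An \emph{obstacle} is a compact connected set $K\subset\C$, not a point, whose complement $K^c$ is connected. If $|K|>0$, we denote by $K_*$ the closed disk of the same area.

\begin{theorem}[Exterior domains]\label{thm:ext}
There is a universal constant $\varepsilon_0>0$ such that the following holds.
\begin{enumerate}[\rm 1.]
\item If $K$ is an obstacle and $0<b|K|\leq\varepsilon_0$, then $\lambda(b,K^c)\leq\lambda(b,K_*^c)$, with equality only if $K$ is a disk.
\item If $0<b\leq\varepsilon_0$, there is a smooth star-shaped obstacle $K$ of perimeter $2\pi$ with $\lambda(b,K^c)>\lambda(b,\overline\D{}^c)$.
\end{enumerate}
\end{theorem}

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.
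\item Section~\ref{sec:app} deduces Corollary~\ref{cor}.
\item Section~\ref{sec:ext} treats exterior domains.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The second variation of the eigenvalue is expressed by the Steklov numbers of the disk at its ground state energy. We derive a recursion for these numbers and bound them by rational barriers, which gives the sign of the second variation. A conformal map then takes care of rough domains.

\subsection{Steklov numbers of the disk}
Write $\beta=b/2$, $\lambda=\lambda(b,\D)>0$ and $V_n=n/r-\beta r$ for $n\in\Z$. For real $f$ with $f(r)\ee^{\ii n\theta}\in H^1(\D)$, let
\[
q_n(f)=\int_0^1\bigl(f'^2+(V_n^2-\lambda)f^2\bigr)r\dd r\geq0 .
\]
An integration by parts gives
\begin{equation}\label{eq:fact}
q_n(f)=\int_0^1\bigl((f'\mp V_nf)^2+(\pm b-\lambda)f^2\bigr)r\dd r\pm(n-\beta)f(1)^2 .
\end{equation}
Taking $n=0$ and $f=\ee^{-\beta r^2/2}$, we see that $\lambda<b$. By \eqref{eq:fact}, the regular solution of
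\[
L_nf:=-f''-r^{-1}f'+(V_n^2-\lambda)f=0
\]
then cannot vanish at $r=1$. Let $f_n$ be this solution, normalized by $f_n(1)=1$, and put
\[
\Lambda_n=f_n'(1)=\min\{q_n(f)\colon f(1)=1\}\geq0 .
\]
Thus $\Lambda_n$ is the Robin parameter for which $\lambda$ is the lowest eigenvalue in the $n$-th fiber. It vanishes exactly when $f_n\ee^{\ii n\theta}$ is a Neumann ground state.

\begin{proposition}\label{prop:rec}
For all $n\in\Z$,
\begin{equation}\label{eq:rec}
(n+\beta-\Lambda_n)(n+1+\beta+\Lambda_{n+1})=(2n+1)b+\lambda .
\end{equation}
Moreover, $\Lambda_{n+1}\leq\Lambda_n+1$ for $n\geq0$, and $\Lambda_n\leq\beta-n$ for $n\leq0$.
\end{proposition}

\begin{proof}
The generator $2\partial_{\bar z}-\beta z$ of magnetic translations commutes with $\Pi^2$. It maps $f_n\ee^{\ii n\theta}$ to $g\,\ee^{\ii(n+1)\theta}$, where $g=f_n'-(n/r+\beta r)f_n$. Hence $g=g(1)f_{n+1}$. The equation $L_nf_n=0$ gives
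\[
g'+\Bigl(\frac{n+1}r+\beta r\Bigr)g=-\bigl((2n+1)b+\lambda\bigr)f_n ,
\]
which at $r=1$ is \eqref{eq:rec}. For the first bound, insert $rf_n$ in $q_{n+1}$ and use the upper signs in \eqref{eq:fact}. For the second, insert $r^{-n}\ee^{\beta(r^2-1)/2}$ in $q_n$ and use the lower signs.
\end{proof}

Identity \eqref{eq:rec} is a contiguous relation for Kummer functions. Relations of this kind underlie the description of the crossings in \cite{HL}.

Fix $m$ with $\Lambda_m=0$. Then $m\geq0$, because $V_{-n}^2>V_n^2$ for $n>0$. Set
\[
\xi=\beta-m,\qquad N=\beta+m=2m+\xi,\qquad E=\xi^2-\lambda,\qquad x_k=\Lambda_{m+k}.
\]
Then \eqref{eq:rec} reads $\cE_k(x_k,x_{k+1})=0$, where
\begin{equation}\label{eq:E}
\begin{aligned}
\cE_k(X,Y)&=(N+k-X)(N+k+1+Y)-(2m+2k+1)b-\lambda\\
&=(N+k)Y-(N+k+1)X-XY+E-(2k+1)\xi+k(k+1).
\end{aligned}
\end{equation}
The cases $k=0,-1$ give
\begin{equation}\label{eq:x1}
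x_{\pm1}=\frac{\xi\mp E}{N},\qquad\text{hence}\quad |E|\leq\xi\quad\text{and}\quad\xi>0 .
\end{equation}
The resulting identity $x_1+x_{-1}=2\xi/N$ is the finite field counterpart of the formula for the flux coefficient in \cite{HKN}.

The inequality $|E|\leq \xi$ implies $|\beta-m-\sqrt{\lambda+1/4}|\leq1/2$. It applies to every ground state, so $x_k>0$ for $|k|\geq2$. We can now state the key estimate.

\begin{proposition}\label{prop:key}
For $j\geq2$, let
\[
S_j=\frac{(j\xi-E)^2}{x_j}+\frac{(j\xi+E)^2}{x_{-j}}-2N\xi .
\]
Then $S_j\geq c_1j$, with $c_1>0$ locally uniform in $b$.
\end{proposition}

The case $m=0$ is short. Here $N=\xi=\beta$. The constant test function gives $\lambda\leq\beta^2/2$, so $\beta\leq2$ by \eqref{eq:x1}. The test function $r^j$ gives $x_j+x_{-j}\leq2j+\beta^2/(j+2)\leq2j+1$. By the Cauchy--Schwarz inequality,
\[
S_j\geq\frac{4j^2\beta^2}{2j+1}-2\beta^2\geq\frac{\beta^2j}2 .
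\]
In the next three subsections we assume $m\geq1$.

\subsection{Localization of the angular momentum}

\begin{proposition}\label{prop:loc}
Let $\kappa=(1+\sqrt{1+2m})^{-1}$. Then
\[
1-\xi/2\leq x_1\leq1-\kappa\xi\qquad\text{and}\qquad x_1\leq2/3 .
\]
\end{proposition}

\begin{proof}
Let $h=r^m\ee^{-mr^2/2}$ and $t=1-r^2$. Then $h'(1)=0$ and
\[
L_mh=(2m+E-N\xi t)h=N(1-x_1-\xi t)h .
\]
Since $q_m(h)\geq0$, we get $1-x_1\geq\xi\langle t\rangle$, where the mean refers to the weight $w=(1-t)^m\ee^{mt}$ on $(0,1)$. Integrating $(t(1-t)w)'=(1-2t-mt^2)w$ gives $m\langle t^2\rangle=1-2\langle t\rangle$.

The weight is log-concave, so its normalized tail $T$ satisfies $T(x+y)\leq T(x)T(y)$. Integration over $x,y>0$ yields the classical bound $\langle t^2\rangle\leq2\langle t\rangle^2$. Therefore $2m\langle t\rangle^2+2\langle t\rangle\geq1$, that is, $\langle t\rangle\geq\kappa$.

For the lower bound we may assume $\xi\leq2$, so that $N\leq4m$. By Green's formula, $(1-x_1)/\xi$ is the mean of $t$ for the weight $hf_m$. With $s=r^2$, we have $hf_m=s^m\ee^{-Ns/2}F(s)$. Here $F$ is a positive multiple of the Kummer function $M(\frac{b-\lambda}{2b},m+1,\beta s)$, so it is positive and increasing. For $s\geq1/2$ we have $\log\frac s{1-s}\geq2(2s-1)$, and hence the weight at $s$ is at least the weight at $1-s$. The mean of $t$ is thus at most $1/2$.

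Finally, if $\xi\leq m$, then $x_1\leq2\xi/N\leq2/3$. Otherwise $x_1\leq1-m\kappa\leq2/3$, since $m\kappa=(\sqrt{1+2m}-1)/2\geq1/3$.
\end{proof}

\subsection{Rational barriers}
For $s\in[0,1)$ and $1+sk>0$, define
\[
\tau(k)=\frac1N\Bigl(\xi\,\frac{k+s}{1+sk}-E\Bigr),\qquad X_k(s)=k\,\tau(k).
\]
Then $X_k(s)=x_k$ for $k=0,\pm1$. Substitution in \eqref{eq:E} gives
\[
\cE_k(X_k,X_{k+1})=\frac{k(k+1)\,R(k)}{(1+sk)(1+sk+s)},
\]
where
\[
R(k)=(1+sk)(1+sk+s)\bigl(1-\tau(k)\tau(k+1)\bigr)-\xi s(3+s+2sk)+\frac\xi N(1-s^2).
\]
The function $(1+sk)\tau(k)$ is affine in $k$, with slope $\alpha=(\xi-Es)/N>0$. So $R$ is a polynomial of degree at most two. Let
\[
\ell(k)=(1+sk)\bigl(s-\alpha\tau(k)\bigr),
\]
which is affine with slope $s^2-\alpha^2$. Then
\begin{equation}\label{eq:R}
\begin{aligned}
R(k)-R(1)&=(k-1)\bigl(\ell(k)+\ell(2)-2\xi s^2\bigr),\\
R(k)-R(-2)&=(k+2)\bigl(\ell(k+1)+\ell(-2)-2\xi s^2\bigr).
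\end{aligned}
\end{equation}

For $m+k\geq0$ and $Y\geq0$, the first line of \eqref{eq:E} gives two comparison rules.
\begin{itemize}
\item[(U)] If $\cE_k(X,Y)\geq0$ and $x_k\leq X$, then $x_{k+1}\leq Y$.
\item[(D)] If $\cE_k(X,Y)\leq0$ and $x_{k+1}\leq Y$, then $x_k\leq X$.
\end{itemize}
Rule (D) also holds for $m+k<0$, provided $Y=x_{k+1}$ and $N+k+1>0$.

We choose $s$ so as to match $x_2$ or $x_{-2}$. Put $d_\pm=\frac12x_{\pm2}-x_{\pm1}$ and $P_\pm=2\xi\mp E$. The recursion for $k=1,-2$ gives
\begin{equation}\label{eq:d}
d_\pm=\frac{\xi\mp(1-x_{\pm1}^2)}{N\pm(1-x_{\pm1})},\qquad
\xi-Nd_\pm=\pm\frac{(1-x_{\pm1})(N+P_\pm)}{N\pm(1-x_{\pm1})} .
\end{equation}
On the other hand,
\begin{equation}\label{eq:match}
X_{\pm2}(s)=x_{\pm2}\quad\Longleftrightarrow\quad d_\pm=\frac\xi N\,\frac{1\mp s}{1\pm2s}.
\end{equation}
Proposition~\ref{prop:loc} shows that $0<1-x_1^2<\xi$, so $0<d_+<\xi/N$. Hence \eqref{eq:match} defines $s_+\in(0,1)$. If $x_{-1}<1$, then $d_->\xi/N$, and \eqref{eq:match} defines $s_-\in(0,1/2)$. If $x_{-1}\geq1$, we set $s_-=0$.

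\begin{proposition}\label{prop:bar}~
\begin{enumerate}[\rm 1.]
\item For all $j\geq2$, we have $x_j\leq X_j(s_+)$.
\item If $2\leq j\leq\max(3,m)$ and $js_-<1$, then $x_{-j}\leq X_{-j}(s_-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $s=s_+$ and $\tau_2=\tau(2)>x_1$. We have $R(1)=0$, which by \eqref{eq:match} reads
\begin{equation}\label{eq:splus}
3\xi s=(1+2s)(1-x_1)(1+\tau_2).
\end{equation}
Suppose first that $\alpha\leq s$. Then $\tau$ increases to $\tau_\infty=\alpha/s\leq1$, and
\[
\frac{1-\tau_2}{1-x_1}\geq\frac{\tau_\infty-\tau_2}{\tau_\infty-x_1}=\frac{1+s}{1+2s}\geq\frac23 .
\]
By \eqref{eq:splus}, for $k\geq2$ we get
\[
\ell(k)\geq\ell(2)\geq s(1+2s)(1-\tau_2)\geq\tfrac23s(1+2s)(1-x_1)\geq\xi s^2 .
\]
So $R(k)\geq0$ by \eqref{eq:R}, and (U) gives the claim by induction.

Suppose now that $\alpha>s$. Then $\ell$ is decreasing, so there is $k_0\geq2$ with $R(k)\geq0$ for $2\leq k<k_0$ and $R(k)<0$ for $k\geq k_0$. Rule (U) gives the claim for $j\leq k_0$. For large $j$, Proposition~\ref{prop:rec} and $\tau_\infty>1$ give $x_j\leq j\leq X_j$. Descending with (D) covers all $j\geq k_0$.

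2. If $x_{-1}\geq1$, then $2m\leq E\leq\xi\leq1/\kappa$. This forces $m=1$ and $N<6$. The claim for $j=2$ is $d_-\leq\xi/N$, which follows from \eqref{eq:d}. For $j=3$, Proposition~\ref{prop:rec} gives
\[
x_{-3}\leq3+\xi\leq3x_{-1}+6\xi/N=X_{-3}(0).
\]

Let $x_{-1}<1$, and write $s=s_-$ and $d=d_-$. There is equality for $j=2$, so we may assume $s<1/3$. From $R(-2)=0$ and \eqref{eq:match},
\[
3\xi s\leq(1-2s)(1+d),\qquad
\alpha\geq\frac\xi N(1-s)=d\,\frac{(1-2s)(1-s)}{1+s}\geq\frac{sd}2 .
\]
Let $k\leq-3$ with $1+sk>0$. Since $-\tau(-2)\geq d$ and $(1+sk)\tau(k)$ is increasing, we have $\ell(k+1)\geq(1-2s)\alpha d$ and $\ell(-2)\geq(1-2s)(s+\alpha d)$. Therefore
\[
\ell(k+1)+\ell(-2)\geq s(1-2s)(1+d^2)\geq\tfrac23s(1-2s)(1+d)\geq2\xi s^2 ,
\]
and $R(k)\leq0$ by \eqref{eq:R}. Rule (D) applies for $k\geq-m$. It also applies for $k=-3$, because $X_{-2}=x_{-2}$ and $N>2$. The claim follows by induction.
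\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Let $e=E/\xi\in[-1,1]$. For $|k|\geq2$ set $\rho_k=(1-ek)/(k-e)\in[-1,1]$. A bound $x_k\leq X_k(s)$ gives
\begin{equation}\label{eq:low}
\frac{(k\xi-E)^2}{x_k}\geq N\xi\,\frac{k-e}k\,\frac{1+sk}{1+s\rho_k}
=\frac{N(k\xi-E)}k+N\xi\,\frac{k^2-1}k\,\frac s{1+s\rho_k}.
\end{equation}
When $1+sk\leq0$, inequality \eqref{eq:low} is trivially true.

\medskip\noindent\emph{Step 1: $j\geq\max(4,m+1)$.}
By \eqref{eq:low} and \eqref{eq:splus},
\[
\frac{(j\xi-E)^2}{x_j}-\frac{N(j\xi-E)}j>\frac{N(j^2-1)}{3j}(1-x_1^2).
\]
Completing the square and using $x_{-j}\leq\xi+j$, we also have
\[
\frac{(j\xi+E)^2}{x_{-j}}-\frac{N(j\xi+E)}j\geq-\frac{N^2(\xi+j)}{4j^2}.
\]
Adding these inequalities gives
\begin{equation}\label{eq:large}
S_j>\frac N{12j^2}\Bigl[4j(j^2-1)(1-x_1^2)-3N(\xi+j)\Bigr].
\end{equation}
Here $1/\kappa\leq1+\sqrt{2j-1}\leq j$, so $\xi\leq j(1-x_1)$ and $N\leq3j-2-jx_1$. The bracket is therefore at least $j$ times
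\[
4(j^2-1)(1-x_1^2)-3(3j-2-jx_1)(2-x_1).
\]
This is a concave function of $x_1\in[0,2/3]$. Its endpoint values $2(2j-1)(j-4)$ and $\frac49(5j^2-21j+13)$ are non-negative. Hence $S_j>0$.

\medskip\noindent\emph{Step 2: $2\leq j\leq\max(3,m)$.}
By Proposition~\ref{prop:bar} and \eqref{eq:low},
\[
S_j\geq N\xi\,\frac{j^2-1}{j}\,
\frac{s_+-s_--s_+s_-(\rho_j-\rho_{-j})}{(1+s_+\rho_j)(1+s_-\rho_{-j})}.
\]
This is positive if $s_-=0$. If $s_->0$, there is equality for $j=2$, and $\rho_j-\rho_{-j}=2j(1-e^2)/(j^2-e^2)$ is non-increasing in $j$. It thus suffices to prove $S_2>0$ when $x_{-1}<1$.

\medskip\noindent\emph{Step 3: $j=2$ and $x_{-1}<1$.}
Since $P_\pm-\frac N2x_{\pm2}=\xi-Nd_\pm$, formula \eqref{eq:d} gives
\[
\frac{2P_\pm^2}{x_{\pm2}}-NP_\pm=\pm(N+P_\pm)\Bigl(\frac1{1-x_{\pm1}}\mp\frac1{P_\pm}\Bigr)^{-1},
\]
and the last factor is positive for both signs. The two expressions add up to $2S_2$. Using $N(1-x_{\pm1})=2m\pm E>0$, we find that $S_2>0$ is equivalent to
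\begin{equation}\label{eq:S2}
\frac{2N\xi+4\xi^2+E^2}{4\xi^2-E^2}+\frac{3N\xi E}{4m^2-E^2}>0 .
\end{equation}
This is clear for $E\geq0$. Otherwise write
\[
E=-\epsilon\xi\quad(0<\epsilon\leq1),\qquad y=m/\xi,\qquad \nu=m\kappa\geq1/3 .
\]
Proposition~\ref{prop:loc} gives $N\xi\leq(2m+E)/\kappa$, and $1/\kappa=2(1+\nu)$. So \eqref{eq:S2} follows from
\begin{equation}\label{eq:poly}
(4y+6+\epsilon^2)(2y+\epsilon)-6(1+\nu)\epsilon(4-\epsilon^2)>0 .
\end{equation}
We have $x_1=(1+\epsilon)/(2y+1)$ and $\nu\leq y(1-x_1)$. If $y<1/2$, this would give $\nu<1/4$. So $y\geq1/2$, and then $y\geq\nu+(1+\epsilon)/4$. The left side of \eqref{eq:poly} is thus at least
\[
(4\nu+7+\epsilon+\epsilon^2)\bigl(2\nu+\tfrac12+\tfrac32\epsilon\bigr)-6(1+\nu)\epsilon(4-\epsilon^2).
\]
Its derivative in $\nu$ is at least $16\nu-2>0$. At $\nu=1/3$ it equals
\[
\tfrac{175}{18}-\tfrac{55}3\epsilon+\tfrac83\epsilon^2+\tfrac{19}2\epsilon^3
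\geq\tfrac{175}{18}-\tfrac{55}3\epsilon+12\epsilon^3
\geq\tfrac{47}{18}-\tfrac73\epsilon>0,
\]
where we used $12\epsilon^3\geq16\epsilon-\frac{64}9$.

\medskip
We have shown that $S_j>0$ for all $j\geq2$. When $b$ ranges over a compact subset of $(0,+\infty)$, the pairs $(b,m)$ with $\Lambda_m=0$ form a compact set, on which each $S_j$ is continuous. Together with \eqref{eq:large} for large $j$, this gives $S_j\geq c_1j$.\qed

\subsection{Reduction to the disk}
Let $\|\cdot\|$ be the norm of $L^2(\D)$. We need a special case of Wente's inequality \cite{W}: if $g=\sum g_jw^j\in L^2(\D)$ is holomorphic, the Green potential $\psi$ of $|g|^2$ satisfies
\begin{equation}\label{eq:wente}
\|\nabla\psi\|^2\leq\|g\|^4/4\pi .
\end{equation}
Indeed, $\psi(0)=\sum|g_j|^2/(2j+2)^2\leq\|g\|^2/4\pi$. By M\"obius invariance this bound holds at every point, and $\|\nabla\psi\|^2=\int\psi|g|^2$.

Let $\Phi\colon\D\to\Omega$ realize the maximum in $\delta=\delta(\Omega)$, with $\Phi'(0)>0$. Then $(1-|w|^2)|\Phi'(w)|$ is maximal at $0$, so $\Phi''(0)=0$. Since $|\Omega|=\pi$,
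\[
\Phi'=\sqrt{1-\delta}+g,\qquad g=\sum_{j\geq2}g_jw^j,\qquad\|g\|^2=\pi\sum_{j\geq2}\frac{|g_j|^2}{j+1}=\pi\delta .
\]
Let $\mathcal A$ be the space of holomorphic $g\in L^2(\D)$ with $g(0)=g'(0)=0$. For small $g\in\mathcal A$, put $\delta=\|g\|^2/\pi$ and $J_g=|\sqrt{1-\delta}+g|^2$, and let $\phi_g\in H^1_0(\D)$ solve $\Delta\phi_g=J_g$. With $\nabla^\perp=(-\partial_2,\partial_1)$, define
\[
Q_g(v)=\int_\D\bigl(|(-\ii\nabla-b\nabla^\perp\phi_g)v|^2-\lambda J_g|v|^2\bigr),\qquad v\in\mathcal X:=H^1(\D)\cap L^\infty(\D).
\]
When $g$ comes from $\Phi$, the field $\Phi^*\Ab-\nabla^\perp\phi_g$ is curl free, hence a gradient $\nabla\chi$. The function $U=(\ee^{\ii b\chi}v)\circ\Phi^{-1}$ then satisfies
\begin{equation}\label{eq:trans}
\|\Pi U\|_\Omega^2-\lambda\|U\|_\Omega^2=Q_g(v),\qquad\|U\|_\Omega^2\leq\pi\|v\|_\infty^2 .
\end{equation}

We expand
\[
J_g-1=2\re g+(|g|^2-\delta)+2(\sqrt{1-\delta}-1)\re g .
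\]
By \eqref{eq:wente}, the three terms are $\cO(\|g\|)$, $\cO(\|g\|^2)$ and $\cO(\|g\|^3)$, both in $L^1(\D)$ and in $H^{-1}(\D)$. Let $u=f_m\ee^{\ii m\theta}$. It follows that
\begin{equation}\label{eq:exp}
Q_g(u+v)=\mathcal Q(g,v)+\cO\bigl((\|g\|+\|v\|_{\mathcal X})^3\bigr),
\end{equation}
where $\mathcal Q$ is a bounded real quadratic form on $\mathcal A\times\mathcal X$. The constant term and the term linear in $v$ vanish because $u$ is a ground state. The term linear in $g$ vanishes because $\re g$ has zero mean on circles.

Let $\mathbf a=b\nabla^\perp\phi$, where $\phi\in H_0^1(\D)$ solves $\Delta\phi=2\re g$. This field is divergence free and tangent to the boundary. An integration by parts gives
\[
\mathcal Q(g,v)=\mathcal Q(g,0)+Q_0(v)-2\re\langle F_g,v\rangle,\qquad F_g=2\mathbf a\cdot\Pi u+2\lambda(\re g)u .
\]
The function $F_g$ contains only the angular momenta $m+k$ with $|k|\geq2$. On these, the Neumann realization of $\Pi^2-\lambda$ is invertible. Hence $\mathcal Q(g,\cdot)$ is minimized by $v_g=(\Pi^2-\lambda)^{-1}F_g$, and elliptic regularity gives
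\[
\|v_g\|_{\mathcal X}\leq C\|v_g\|_{H^2}\leq C'\|g\| .
\]

\subsection{Quasi-modes}
We claim that
\begin{equation}\label{eq:second}
\mathcal Q(g,v_g)\leq-\frac\pi2\sum_{j\geq2}\frac{S_j}{(j+1)^2}|g_j|^2 .
\end{equation}
The left side is continuous on $\mathcal A$, so we may assume that $g$ is a polynomial. Let $G$ be its primitive with $G(0)=0$. For small $t$, the map $\Phi_t=\sqrt{1-t^2\delta}\,w+tG$ sends $\D$ conformally onto a domain $\Omega_t=\{r^2<1+2\eta_t(\theta)\}$ of area $\pi$. Thus
\[
\int_0^{2\pi}\eta_t\dd\theta=0,\qquad
\eta_t=t\sum_{|k|\geq2}\hat\eta_k\ee^{\ii k\theta}+\cO(t^2),\qquad
|\hat\eta_{\pm j}|=\frac{|g_j|}{2(j+1)} .
\]
Consider the finite sum
\[
U_t=u+t\sum_{|k|\geq2}z_kf_{m+k}\ee^{\ii(m+k)\theta},\qquad z_k=\frac{(k\xi-E)\hat\eta_k}{x_k},
\]
which is smooth on the whole plane. The integral of $|\Pi U_t|^2-\lambda|U_t|^2$ over $\D$ is $2\pi t^2\sum x_k|z_k|^2$. Near the unit circle, put $\sigma=(r^2-1)/2$. Since $f_m'(1)=0$, the same density equals
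\[
E+2N\xi\sigma+2t\re\sum_k(E-k\xi)z_k\ee^{\ii k\theta}+\cO(t^2+\sigma^2).
\]
We integrate this in $\sigma$ from $0$ to $\eta_t$, and then in $\theta$. The result is
\[
\begin{aligned}
\|\Pi U_t\|^2_{\Omega_t}-\lambda\|U_t\|^2_{\Omega_t}
&=2\pi t^2\sum_{|k|\geq2}\Bigl(N\xi-\frac{(k\xi-E)^2}{x_k}\Bigr)|\hat\eta_k|^2+\cO(t^3)\\
&=-2\pi t^2\sum_{j\geq2}S_j|\hat\eta_j|^2+\cO(t^3).
\end{aligned}
\]
Pulled back to $\D$ and gauge transformed as in \eqref{eq:trans}, $U_t$ becomes $u+tv+\cO(t^2)$ in $C^1(\overline\D)$, for some $v$. By \eqref{eq:exp}, the last display also equals $t^2\mathcal Q(g,v)+\cO(t^3)$. Since $v_g$ is a minimizer, \eqref{eq:second} follows.

By Proposition~\ref{prop:key}, \eqref{eq:exp} and \eqref{eq:second},
\[
Q_g(u+v_g)\leq-\frac{c_1}3\|g\|^2+C\|g\|^3 .
\]
Since $\|g\|^2=\pi\delta(\Omega)$, Theorem~\ref{thm:main} follows from \eqref{eq:trans}. All constants are locally uniform in $b$, by the compactness noted at the end of the proof of Proposition~\ref{prop:key}.\qed

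\section{Application to bounded ranges of fields}\label{sec:app}

We prove Corollary~\ref{cor}. If $b\leq2$, then \eqref{eq:x1} gives $m<\beta\leq1$, so the ground state of the disk is radial. In that situation \eqref{eq:FH} holds for every smooth bounded simply connected domain of area $\pi$, by \cite{CLPS}.

For $b\in[2,B]$, Theorem~\ref{thm:main} holds with a single constant $\delta_0<1$. If $\Omega$ contains a disk of radius $r$, the Schwarz lemma gives $\delta(\Omega)\leq1-r^2$. We can therefore take $r_B=\sqrt{1-\delta_0}$.\qed

\section{Weak magnetic field in the exterior of an obstacle}\label{sec:ext}

We now prove Theorem~\ref{thm:ext}. We use the following result from \cite[Theorem~1.1 and Section~2]{KLS}, which is also the case without additional flux in \cite[Section~4]{HKN}. For small $b$, the ground state in $\overline\D{}^c$ has the form $f(r)\ee^{\ii\theta}$, and its energy is $b-b^2+o(b^2)$. By scaling, for small $b\varrho^2$,
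\begin{equation}\label{eq:disk}
\tfrac34\varrho^2b^2\leq b-\lambda(b,\{|x|>\varrho\})\leq\tfrac54\varrho^2b^2 .
\end{equation}
In this section, $C$ and $c_2,c_3,c_4$ are universal positive constants.

\subsection{A transplanted quasi-mode}
Let $L$ be an obstacle of area $\pi R^2\geq0$ and logarithmic capacity $c=\capa L$. After a translation, the conformal map of $\{|w|>1\}$ onto $L^c$ is
\[
\Phi(w)=cw+G(w),\qquad G=\sum_{n\geq1}a_nw^{-n} .
\]
By the area theorem, $\Sigma:=\sum n|a_n|^2=c^2-R^2$. With $s=|w|^2$, put
\[
a(s)=c^2s-\sum_{n\geq1}n|a_n|^2s^{-n},\qquad\omega(s)=\int_1^sa(t)\frac{\dd t}t .
\]
Then $\pi a(s)$ is the area enclosed by the image of the circle $|w|^2=s$, and $a'(s)$ is the mean of $|\Phi'|^2$ on that circle. Since $1-s^{-n}\leq n(1-1/s)$,
\begin{equation}\label{eq:omega}
c^2(s-1)\geq\omega(s)\geq R^2(s-1)+\Sigma\frac{(s-1)^2}s\geq c^2(s-2).
\end{equation}

\begin{proposition}\label{prop:qm}
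Assume that $p:=\beta c^2\leq1$. Let $F$ be smooth on $[1,\infty)$, with $F'$ bounded and $0<F\leq F(1)=1$. There is a function $U$ on $L^c$ with $|U|^2\leq C/p$ and $\|U\|_{L^c}^2\leq C/(\beta p)$ such that, for all $\gamma\geq0$,
\begin{multline}\label{eq:qm}
\|\Pi U\|_{L^c}^2-(b-\gamma)\|U\|_{L^c}^2\\
\leq\pi\int_1^\infty\bigl(4s^2F'^2+\gamma sF^2a'\bigr)\ee^{-\beta\omega}\dd s-2\pi(1-\beta R^2)+C\beta\Sigma .
\end{multline}
There is equality if $L$ is a disk.
\end{proposition}

\begin{proof}
Let $\psi_1=\beta c\re(\bar wG)$. Let $\psi_2$ be the non-radial part of $-b$ times the Green potential of $|G'|^2$ in $\{|w|>1\}$. Then $\psi=\psi_1+\psi_2$ has zero mean on circles, and $\Delta\psi=b(|\Phi'|^2-a')$. The fields $b\Phi^*\Ab$ and $\nabla^\perp(\beta\omega/2+\psi)$ have the same curl and the same circulations, so they are gauge equivalent.

In the latter gauge, take $U\circ\Phi=wF\ee^{-\beta\omega/2}$, and denote its modulus by $f(r)$. With $V=(1-\beta a)/r$,
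\[
\|\Pi U\|_{L^c}^2=2\pi\int_1^\infty(f'^2+V^2f^2)r\dd r+\int_{|w|>1}f^2|\nabla\psi|^2,
\]
because the cross term has zero angular mean. Also $\|U\|_{L^c}^2=\pi\int_1^\infty f^2a'\dd s$. Integrating by parts as in \eqref{eq:fact}, we obtain \eqref{eq:qm} as an equality, with $\int f^2|\nabla\psi|^2$ in place of $C\beta\Sigma$.

By \eqref{eq:omega}, $f^2\leq Cs\ee^{-ps}\leq C/p$. Treating $n\leq2$ and $n\geq3$ separately, we get
\begin{equation}\label{eq:sum}
\sum_{n\geq1}n^2|a_n|^2\int_1^\infty s^{1-n}\ee^{-ps}\dd s\leq\frac{C\Sigma}p .
\end{equation}
This gives the bound on $\|U\|_{L^c}$. Since $|\nabla\psi_1|\leq\beta c(|G|+|wG'|)$, it also gives $\int f^2|\nabla\psi_1|^2\leq C\beta\Sigma$. Finally, \eqref{eq:wente} and the inversion $w\mapsto1/w$ give $\int f^2|\nabla\psi_2|^2\leq C\beta^2\Sigma^2/p\leq C\beta\Sigma$.
\end{proof}

\subsection{Obstacles of small capacity}
Suppose that $\beta(\capa K)^2\leq p_0$, where $p_0\leq1/10$ is a small universal constant. Take $L=K$ and scale so that $R=1$. Then $c^2=1+\Sigma$ and $\beta\leq p\leq p_0$.

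Let $\gamma=b-\lambda(b,\overline\D{}^c)$, so that $3\beta^2\leq\gamma\leq5\beta^2$. Write the ground state outside the unit disk as $wF(s)\ee^{-\beta(s-1)/2}$, with $F(1)=1$. Then
\[
4(s^2\ee^{-\beta s}F')'=\gamma s\ee^{-\beta s}F .
\]
So $F$ is a multiple of the Tricomi function with parameters $\gamma/4\beta$ and $2$, evaluated at $\beta s$. In particular, it is positive and decreasing. Integrating the equation from $s$ to $\infty$ gives
\[
0\leq-2sF'/F\leq\tfrac52(\beta+1/s).
\]
Consequently, $\Xi=sF^2$ satisfies $\Xi'\geq-2$ on $[1,10]$ and $\Xi'\geq0$ on $[10,\infty)$. It also satisfies $\Xi'\geq c_2$ on $[1/\beta,2/\beta]$.

For the unit disk, the right side of \eqref{eq:qm} is zero, and we subtract it. Put $W=\ee^{-\beta(s-1)}-\ee^{-\beta\omega}\geq0$. The term with $F'^2$ contributes a non-positive amount. In the other term we write $a'=\omega'+(a'-\omega')$ and integrate by parts. This gives
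\begin{multline*}
\|\Pi U\|_{K^c}^2-(b-\gamma)\|U\|_{K^c}^2\\
\leq-\frac{\pi\gamma}\beta\int_1^\infty\Xi'W\dd s+\pi\gamma\int_1^\infty\Xi\,(a'-\omega')\ee^{-\beta\omega}\dd s+C\beta\Sigma .
\end{multline*}
Since $a'-\omega'=\sum n(n+1)|a_n|^2s^{-n-1}$, the middle term is at most $C\beta\Sigma$, by \eqref{eq:sum}. By \eqref{eq:omega}, $W\leq9\beta\Sigma$ on $[1,10]$, and $W\geq\ee^{-2}(1-\ee^{-\Sigma/2})$ on $[1/\beta,2/\beta]$. Hence
\[
\|\Pi U\|_{K^c}^2-(b-\gamma)\|U\|_{K^c}^2\leq(-c_3+Cp)\frac\Sigma{1+\Sigma}.
\]
For small $p_0$ this is negative unless $\Sigma=0$, that is, unless $K$ is a disk.

\subsection{Finishing the proof of Theorem~\ref{thm:ext}}
1. It remains to treat the case $\capa K>\varrho:=\sqrt{p_0/\beta}$. Fix $z\in K$. The closed disk of center $z$ and radius $\varrho$ does not contain $K$. Since $K$ is connected, the component of $z$ in the intersection of $K$ with this disk reaches the boundary circle.

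Fill the holes of this component. As $K^c$ is connected, we obtain an obstacle $L\subset K$. It has diameter at least $\varrho$, so $\varrho/4\leq\capa L\leq\varrho$.

Apply Proposition~\ref{prop:qm} to $L$, with $F=1$ and $\gamma=0$, and restrict $U$ to $K^c$. Then
\[
\|\Pi U\|_{K^c}^2-b\|U\|_{K^c}^2\leq-2\pi+Cp_0+Cb|K|/p_0\leq-1,
\]
provided we choose first $p_0$ and then $\varepsilon_0$ small enough. The bound on $\|U\|_{L^c}$ now gives $\lambda(b,K^c)\leq b(1-c_4p_0)$. By \eqref{eq:disk}, $\lambda(b,K_*^c)\geq b(1-\varepsilon_0)$, which is larger when $\varepsilon_0<c_4p_0$.

2. For $n\geq8$, let $K_n=\{r\leq\frac12+\frac{t_n}n\sin n\theta\}$. The perimeter is $\pi$ for $t_n=0$ and at least $8$ for $t_n=2$. We can thus choose $t_n\in(0,2)$ so that it equals $2\pi$.

Let $\varrho_n=\frac12+\frac2n\leq\frac34$, and let $v$ be normalized in $L^2(K_n^c)$. The one-dimensional Sobolev inequality along rays and the diamagnetic inequality bound the mass of $v$ in $\{r<\varrho_n\}$ by $Cn^{-1}(1+\|\Pi v\|_{K_n^c}^2)$. By \eqref{eq:disk},
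\[
\|\Pi v\|_{K_n^c}^2\geq\Bigl(b-\frac{45}{64}b^2\Bigr)\Bigl(1-\frac Cn\bigl(1+\|\Pi v\|_{K_n^c}^2\bigr)\Bigr).
\]
Therefore
\[
\liminf_{n\to\infty}\lambda(b,K_n^c)\geq b-\tfrac{45}{64}b^2>b-\tfrac34b^2\geq\lambda(b,\overline\D{}^c),
\]
and $K_n$ has the required property for large $n$.\qed

\end{document}
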